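# The Gelfand–Zeitlin algebra seen from a principal nilpotent matrix

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Give the space $M(n)$ of complex $n\times n$ matrices its Lie–Poisson structure, and let $J(n)$ be the algebra generated by the conjugation invariants of the $n$ upper left corners of a matrix. Kostant and Wallach showed that $J(n)$ is maximal Poisson commutative, and that each of its elements has a complete Hamiltonian flow preserving the spectra of all the corners. We give a short proof using only matrix multiplication and calculus. The flows are written down and checked by one differentiation. Maximality is read off at a single matrix, the nilpotent Jordan block. Near it, a polynomial commuting with $J(n)$ is a power series in the generators, and Euler's identity makes the series finite.

The flows give an action of a group $A\cong\mathbb C^{n(n-1)/2}$, and we also reprove the following results of Kostant and Wallach about it.

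(1) An orbit has dimension $n(n-1)/2$ exactly where the generators of $J(n)$ have independent differentials.

(2) These orbits polarize a dense open subset of each regular adjoint orbit.

(3) An explicit dense open subset of $M(n)$ is a bundle whose fibers are $A$-orbits isomorphic to $(\mathbb C^\times)^{n(n-1)/2}$.

## 0. Introduction

**0.1.** Write $P(n)$ for the Poisson algebra of polynomial functions on $M(n)$, and $\xi_f$ for the Hamiltonian vector field of $f\in P(n)$. Put $I_k=\{1,\dots,k\}$ and $d(k)=k(k+1)/2$. For $x\in M(n)$ and $m\in I_n$, let $x_m$ be the upper left $m\times m$ corner of $x$. The conjugation invariant polynomials in $x_m$ are generated by
$$p_{m,k}(x)=\tfrac1k\operatorname{tr}\,(x_m)^k,\qquad k\in I_m. \tag{0.1}$$
All $d(n)$ functions (0.1) together generate the Gelfand–Zeitlin algebra $J(n)$. They are the components of a map $\Phi_n:M(n)\to\mathbb C^{d(n)}$, whose fibers we denote by $M_c(n)$. By Newton's identities, fixing $c$ amounts to fixing the characteristic polynomial of every corner.

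Our object is a simpler proof of the main theorem of Kostant and Wallach, Theorem 0.4 in [KW].

**Theorem 0.1.** *For every $p\in J(n)$ the field $\xi_p$ integrates to a holomorphic action of $\mathbb C$ on $M(n)$ which stabilizes each $M_c(n)$. The algebra $J(n)$ is Poisson commutative and contains every polynomial that Poisson commutes with it. In particular it is a maximal Poisson commutative subalgebra of $P(n)$.*

See Theorems 2.2 and 2.4. The whole proof is in §1.1 and §2.

**0.2.** In [KW], maximality is deduced from two global theorems: the Hessenberg matrices form a cross-section of $\Phi_n$, and a generic fiber is a single orbit of the flows. The second is reached through a study of the irreducible components of the fibers. It was later given matrix proofs in [C] and [SP].

Maximality also follows from earlier work of Tarasov [T] on shift of argument subalgebras, of which $J(n)$ is a limit (see §4 of [PY2]). His method, also used in Proposition 9.12 of [HKRW], is to bound the transcendence degree of a Poisson commutative algebra and then exclude algebraic extensions. For $J(n)$, the quickest way we know to exclude them again uses the cross-section. For shift of argument subalgebras, [PY1] uses a codimension estimate instead.

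The proof given here needs no cross-section, no description of a fiber, and no transcendence degree or codimension bound. It starts from the familiar fact that a first integral of an integrable system is locally a function of the given integrals. We apply this at a point *where all the generators vanish*, so that homogeneity forces the local function to be a polynomial. We have not found this argument in the literature. The point we use is the nilpotent matrix of Example 3.15 in [KW]. Homogeneity is used in [PY2] in a related way, to reduce complete integrability on orbits to the nilpotent case.

The flow of a single generator is checked by differentiation in [CE]. We do the same for an arbitrary $p\in J(n)$ at once, using the ordered product of Theorem 3.7 in [KW]. Poisson commutativity is then a consequence rather than a prerequisite.

**0.3.** The flows of the $p_{m,k}$ with $m<n$ define an action of $A\cong\mathbb C^{d(n-1)}$. Call $x$ *strongly regular* if the differentials of the functions (0.1) are independent at $x$. Let $\Omega(n)$ be the set of $c$ for which each corner has distinct eigenvalues and consecutive corners have no eigenvalue in common. It is a nonempty Zariski open set, defined by discriminants and resultants. In §3 we prove the remaining statements announced in the abstract of [KW].

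**Theorem 0.2.** *The orbits of $A$ do not depend on the choice of generators of $J(n)$. Moreover:*

1. *$\dim A\cdot x=d(n-1)$ if and only if $x$ is strongly regular, and then $A\cdot x$ is isomorphic to the product of the centralizers of $x_m$ in $Gl(m)$, $m\in I_{n-1}$.*
2. *In a regular adjoint orbit the strongly regular elements form a dense open set, polarized by the $A$-orbits.*
3. *Over $\Omega(n)$ the map $\Phi_n$ is a bundle whose fibers are maximal $A$-orbits isomorphic to $(\mathbb C^\times)^{d(n-1)}$.*

See Theorems 3.1–3.3, 3.5 and 3.6. The applications in [KW] to symmetric matrices and orthogonal polynomials are not treated here.

## 1. Preliminaries

**1.1.** Define the gradient of $f\in P(n)$ by $(df)_x(v)=\operatorname{tr}(\nabla f(x)\,v)$. With the signs of [KW], the Poisson bracket is $\{f,g\}(x)=-\operatorname{tr}(x\,[\nabla f(x),\nabla g(x)])$. Thus $\xi_fg=\{f,g\}$, where
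$$\xi_f(x)=[\nabla f(x),x]. \tag{1.1}$$

Embed $M(m)$ in $M(n)$ by adding zeros, and $Gl(m)$ in $Gl(n)$ by adding an identity block. Polynomials in $x_m$ are computed in $M(m)$, so that $(x_m)^0=Id_m$. Then
$$\nabla p_{m,k}(x)=(x_m)^{k-1}. \tag{1.2}$$
We abbreviate $\xi_{p_{m,k}}$ to $\xi_{m,k}$. Note that $\xi_{n,k}=0$.

Block multiplication shows that, for $g\in Gl(m)$, $z\in M(m)$ and $y\in M(n)$,
$$(\operatorname{Ad}g\,(y))_m=\operatorname{Ad}g\,(y_m),\qquad [z,y]_m=[z,y_m]. \tag{1.3}$$

Let $Z_{x,m}\subset M(m)$ be the algebra of polynomials in $x_m$, and let $G_{x,m}\subset Gl(m)$ be the group of invertible matrices in $Id_n+Z_{x,m}$. This group commutes with $x_m$ and contains $\exp Z_{x,m}$.

**1.2.** The following standard facts are needed only in §3. The matrix $x_m$ is *regular* if $\dim Z_{x,m}=m$. Equivalently, $Z_{x,m}$ is the centralizer of $x_m$ in $M(m)$; equivalently, every eigenspace of $x_m$ is a line. Regular matrices with the same characteristic polynomial are conjugate.

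The adjoint orbits in $M(n)$ are the symplectic leaves, and those of regular matrices have dimension $n^2-n=2d(n-1)$.

## 2. The flows of $J(n)$ and the maximality of $J(n)$

**2.1.** We first record how an ordered product of the groups $G_{x,m}$ acts on the corners of $x$.

**Lemma 2.1.** *Let $g(m)\in G_{x,m}$ for $m\in I_n$. Put $h(m)=g(1)\cdots g(m)$ and $y=\operatorname{Ad}h(n)(x)$. Then*
$$y_m=\operatorname{Ad}h(m)(x_m),\qquad m\in I_n. \tag{2.1}$$
*In particular $\Phi_n(y)=\Phi_n(x)$.*

**Proof.** This is clear for $m=n$. If it holds for $m+1$, then $y_{m+1}=\operatorname{Ad}h(m)(x_{m+1})$, because $g(m+1)$ commutes with $x_{m+1}$. Now take $m\times m$ corners, using (1.3). QED

Let $p=F\circ\Phi_n\in J(n)$, where $F$ is a polynomial, and let $c\in\mathbb C^{d(n)}$. Put
$$a_m(\lambda)=\sum_{k\in I_m}\frac{\partial F}{\partial c_{m,k}}(c)\,\lambda^{k-1}.$$
By (1.2) and the chain rule,
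$$\nabla p(y)=\sum_{m\in I_n}a_m(y_m)\qquad\text{for all }y\in M_c(n). \tag{2.2}$$

**Theorem 2.2.** *Let $x\in M_c(n)$ and put $z(m)=a_m(x_m)$. The integral curve of $\xi_p$ through $x$ is*
$$x(t)=\operatorname{Ad}\big(e^{tz(1)}\cdots e^{tz(n)}\big)(x),\qquad t\in\mathbb C, \tag{2.3}$$
*and it lies in $M_c(n)$. Hence $\xi_p$ integrates to a holomorphic action of $\mathbb C$ stabilizing every fiber, and $J(n)$ is Poisson commutative.*

**Proof.** Apply Lemma 2.1 with $g(m)=e^{tz(m)}$, and write $h=h(n)$. The lemma shows that $x(t)\in M_c(n)$. The product rule, (2.1) and (2.2) then give
$$\dot h\,h^{-1}=\sum_m\operatorname{Ad}h(m)\big(a_m(x_m)\big)=\sum_m a_m\big(x(t)_m\big)=\nabla p(x(t)).$$
Therefore $\dot x(t)=[\dot h\,h^{-1},x(t)]=\xi_p(x(t))$ by (1.1).

The right side of (2.3) is holomorphic in $(t,x)\in\mathbb C\times M(n)$, and uniqueness of integral curves gives the group law. Every $q\in J(n)$ is constant along the curves (2.3), so $\{p,q\}=\xi_p\,q=0$. QED

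**2.2.** Let $E_{i,j}$ be the matrix units, and let $e=\sum_{i<n}E_{i+1,i}$. Every corner of $e$ is nilpotent, so $\Phi_n(e)=0$.

**Lemma 2.3.** *At $e$, the $d(n)$ differentials $dp_{m,k}$ are linearly independent, and so are the $d(n-1)$ vectors $\xi_{m,k}$ with $m<n$.*

**Proof.** By (1.2),
$$\nabla p_{m,k}(e)=(e_m)^{k-1}=\sum_{i=k}^{m}E_{i,\,i-k+1}. \tag{2.4}$$
Different values of $k$ give matrices on different diagonals. For fixed $k$, each increase of $m$ adds one new entry. So these matrices are independent.

For $m<n$, the commutator of (2.4) with $e$ telescopes:
$$\xi_{m,k}(e)=\sum_{i=k}^{m-1}E_{i+1,\,i-k+1}-\sum_{i=k}^{m}E_{i+1,\,i-k+1}=-E_{m+1,\,m-k+1}.$$
Up to sign these are distinct matrix units. QED

In particular $J(n)$ is a polynomial ring on the $d(n)$ generators (0.1).

**Theorem 2.4.** *If $f\in P(n)$ Poisson commutes with all the $p_{m,k}$, then $f\in J(n)$.*

**Proof.** Bracketing with $p_{m,k}$ raises degrees by $k-1$, so the homogeneous components of $f$ also satisfy the hypothesis. We may therefore assume that $f$ is homogeneous, of degree $r$.

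By Lemma 2.3, the $p_{m,k}$ are part of a system of holomorphic coordinates centered at $e$. The number of remaining coordinates $u_j$ is $n^2-d(n)=d(n-1)$. Choose a coordinate polydisc $W$ on which the $d(n-1)$ fields $\xi_{m,k}$, $m<n$, stay independent.

These fields annihilate all the generators, by Theorem 2.2. So at each point of $W$ they lie in the span of the $\partial/\partial u_j$, and by counting they are a basis of it. They also annihilate $f$. Hence $\partial f/\partial u_j=0$ for all $j$, that is,
$$f=F\circ\Phi_n\quad\text{on }W, \tag{2.5}$$
where $F$ is holomorphic on a polydisc centered at $\Phi_n(e)=0$.

Differentiate (2.5) along the Euler vector field of $M(n)$. Since $f$ has degree $r$ and $p_{m,k}$ has degree $k$, we get
$$rF=\sum_{m,k}k\,c_{m,k}\,\frac{\partial F}{\partial c_{m,k}}.$$
Thus a monomial $\prod c_{m,k}^{\,j_{m,k}}$ can occur in the Taylor series of $F$ at $0$ only if $\sum k\,j_{m,k}=r$. There are finitely many such monomials, so $F$ is a polynomial. Then (2.5) is an identity between polynomials on a nonempty open set, and it holds on all of $M(n)$. QED

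This completes the proof of Theorem 0.1.

**Remark 2.5.** It is essential that the generators vanish at the chosen point. On $\mathbb C^2$ with $\{u,v\}=1$, the generator of $\mathbb C[u^2]$ has the independence properties of Lemma 2.3 wherever $u\ne0$, yet this algebra is not maximal.

## 3. The group $A$ and its orbits

**3.1.** Let $A\cong\mathbb C^{d(n-1)}$ be the additive group of tuples $a=(a_1,\dots,a_{n-1})$ of polynomials $a_m=\sum_{k\in I_m}a_{m,k}\lambda^{k-1}$. Let $a$ act by the time one map of $\sum a_{m,k}\xi_{m,k}$. These fields are complete, and they commute because $J(n)$ is Poisson commutative, so this is an action. The parametrization in [KW] differs from ours by $a\mapsto -a$.

The last factor in (2.3) fixes $x$, so
$$a\cdot x=\operatorname{Ad}\big(e^{a_1(x_1)}\cdots e^{a_{n-1}(x_{n-1})}\big)(x). \tag{3.1}$$

**Theorem 3.1.** *The orbit $A\cdot x$ is the image of the morphism*
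$$\nu_x:G_{x,1}\times\cdots\times G_{x,n-1}\to M(n),\qquad (g(m))\mapsto\operatorname{Ad}\big(g(1)\cdots g(n-1)\big)(x).$$
*Its tangent space at any of its points $y$ is $\{\xi_p(y)\mid p\in J(n)\}$. The flow of each $p\in J(n)$ commutes with $A$ and stabilizes every $A$-orbit. The flows of any finite set of generators of $J(n)$ define an abelian group action with the same orbits as $A$.*

**Proof.** By Cayley–Hamilton, $a_m(x_m)$ runs through $Z_{x,m}$. The commutative group $G_{x,m}$ is the complement of a hypersurface in a complex affine space. It is therefore connected, and equals $\exp Z_{x,m}$. So (3.1) gives the first statement.

By (2.2), along a fixed fiber $\xi_p$ is a linear combination of the $\xi_{m,k}$ with constant coefficients. This gives the tangent spaces. It also shows that on each fiber the flow of $\xi_p$ is that of a one parameter subgroup of $A$, which proves the third statement.

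If $p'_1,\dots,p'_s$ generate $J(n)$, the chain rule shows conversely that along a fixed fiber each $\xi_{m,k}$ is a constant combination of the $\xi_{p_i'}$. So the two families of complete commuting fields have the same span along each fiber, and hence the same orbits. QED

**3.2.** We next determine the orbits of maximal dimension.

**Theorem 3.2.** *The following conditions on $x\in M(n)$ are equivalent.*

*(a) $x$ is strongly regular.*

*(b) $\dim A\cdot x=d(n-1)$.*

*(c) Every $x_m$ is regular, and $Z_{x,m}\cap Z_{x,m+1}=0$ for $m\in I_{n-1}$.*

**Proof.** Let $z(m)$ denote an element of $Z_{x,m}$. By (1.2), condition (a) says that every $x_m$ is regular and that the sum of the $Z_{x,m}$ is direct. So (a) implies (c). By (1.1), condition (b) says that $x_1,\dots,x_{n-1}$ are regular and that
$$[z(1)+\cdots+z(n-1),\,x]=0 \tag{3.2}$$
only when all the terms $z(m)$ vanish.

Assume (c), and suppose that (3.2) holds with first nonzero term $z(m)$. For $j>m$ we have $[z(j),x]_j=0$ by (1.3), so $[z(j),x]_{m+1}=0$. The $(m+1)$-corner of (3.2) thus reads $[z(m),x_{m+1}]=0$. As $x_{m+1}$ is regular, $z(m)\in Z_{x,m}\cap Z_{x,m+1}=0$, a contradiction. This proves (b).

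Assume (b). If $x$ were not regular, some eigenvalue would have left and right eigenspaces of dimension at least two. It would then have a column eigenvector $v$ and a row eigenvector $w$, both with last entry zero. The nonzero matrix $vw\in M(n-1)$ commutes with $x$, hence with $x_{n-1}$, and so lies in $Z_{x,n-1}$. This contradicts (b), so $x$ is regular. Finally, $z(1)+\cdots+z(n)=0$ implies (3.2), and so all the $z(m)$ vanish. This proves (a). QED

**Theorem 3.3.** *If $x$ is strongly regular, then $A\cdot x$ is Zariski locally closed and $\nu_x$ is an isomorphism of varieties onto it.*

**Proof.** Let $Y_m$ be the set of $y\in M(n)$ such that $y_m=\operatorname{Ad}(g(1)\cdots g(m-1))(x_m)$ for some $g(j)\in G_{x,j}$. Then $Y_{m+1}\subset Y_m$ by (1.3), and $Y_n=A\cdot x$. We show by induction that $Y_m$ is locally closed, and that $g(1),\dots,g(m-1)$ are unique and are regular functions of $y\in Y_m$. The case $m=1$ is clear.

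For $y\in Y_m$, put $w=\operatorname{Ad}(g(1)\cdots g(m-1))^{-1}(y_{m+1})$. Then $y\in Y_{m+1}$ exactly when the linear system
$$g\,x_{m+1}=w\,g,\qquad g\in Id_n+Z_{x,m},$$
in $m$ unknowns has an invertible solution $g$. In that case, if $g+z$ is another solution, then $g^{-1}z\in Z_{x,m}$ commutes with $x_{m+1}$, so $z=0$ by (c).

Thus $Y_{m+1}$ is the subset of $Y_m$ where the coefficient matrix and the augmented matrix both have rank $m$ and the solution is invertible. This subset is locally closed, and the solution $g(m)$ is regular on it by Cramer's rule. QED

**3.3.** Let $\mathfrak b$ be the space of upper triangular matrices. The next statement is Theorem 0.1 of [KW]; see also [PS]. We derive it from Lemma 2.3 by the weight argument that goes back to Kostant's treatment of his slice [K].

**Proposition 3.4.** *The map $\Phi_n:e+\mathfrak b\to\mathbb C^{d(n)}$ is an isomorphism of varieties. In particular every element of $e+\mathfrak b$ is strongly regular.*

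**Proof.** Give the entry $x_{ij}$ the weight $j-i+1$. Each term $x_{i_1i_2}\cdots x_{i_ki_1}$ of $\operatorname{tr}(x_m)^k$ has weight $k$. On $e+\mathfrak b$ the entries of negative weight are $0$, those of weight zero are $1$, and the others are coordinates. So the restriction $q_{m,k}$ of $p_{m,k}$ is weighted homogeneous of weight $k$.

By (2.4), the linear part of $q_{m,k}$ is $\sum_{i=k}^m x_{i-k+1,\,i}$. Hence each coordinate of weight $k$ is a linear combination of the $q_{m,k}$ plus a polynomial in coordinates of smaller weight. By induction on $k$, the $d(n)$ functions $q_{m,k}$ generate the coordinate ring of $e+\mathfrak b$. This is a polynomial ring in $d(n)$ variables, so they generate it freely. QED

**Theorem 3.5.** *An adjoint orbit $O$ contains strongly regular elements if and only if it is regular. They then form a dense Zariski open subset of $O$, and the $A$-orbits in this subset are the leaves of a polarization.*

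**Proof.** Strongly regular elements are regular by Theorem 3.2. Conversely, let $x\in O$ be regular. The element of $e+\mathfrak b$ in the same fiber as $x$ is strongly regular, hence regular. It has the characteristic polynomial of $x$, so it lies in $O$.

Strong regularity is a Zariski open condition, it is $A$-invariant by (b), and $O$ is irreducible and $A$-stable. So the strongly regular elements form a dense, open, $A$-stable subset of $O$. On it the commuting fields $\xi_{m,k}$, $m<n$, are pointwise independent, and there are $d(n-1)=\frac12\dim O$ of them. Their span is isotropic, since the symplectic form takes the value $\pm\{p,q\}=0$ on $\xi_p,\xi_q$ for $p,q\in J(n)$. Thus they span a polarization whose leaves are the $A$-orbits. QED

**3.4.** The bordered matrix calculation below comes from §4 of [GS] and Theorem 2.17 of [KW]. Its use for transitivity follows [C] and [SP].

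**Theorem 3.6.** *For $c\in\Omega(n)$, the fiber $M_c(n)$ consists of strongly regular elements and is a single $A$-orbit, isomorphic as a variety to $(\mathbb C^\times)^{d(n-1)}$. Moreover $\Phi_n^{-1}(\Omega(n))$ is a holomorphically locally trivial bundle over $\Omega(n)$, with a cross-section in $e+\mathfrak b$.*

**Proof.** Let $x\in M_c(n)$ and $m\in I_{n-1}$, and write $\chi_j$ for the characteristic polynomial of $x_j$. Change basis by an element of $Gl(m)$ which diagonalizes $x_m$. Then $Z_{x,m}$ becomes the diagonal subalgebra of $M(m)$, and
$$x_{m+1}=\begin{pmatrix}\operatorname{diag}(\mu_1,\dots,\mu_m)&b\\ r&\delta\end{pmatrix}.$$
Taking the trace, and evaluating $\chi_{m+1}$ at $\mu_i$, we find
$$\delta=\operatorname{tr}x_{m+1}-\operatorname{tr}x_m,\qquad b_ir_i=-\frac{\chi_{m+1}(\mu_i)}{\chi_m'(\mu_i)}\neq0. \tag{3.3}$$
Since all $b_i\ne0$, no nonzero element of $Z_{x,m}$ commutes with $x_{m+1}$. All corners are regular, so $x$ is strongly regular by Theorem 3.2.

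Let $y\in M_c(n)$ satisfy $y_m=x_m$, and let $b',r',\delta'$ be the border of $y_{m+1}$ in the same basis. By (3.3), $\delta'=\delta$ and $b_i'r_i'=b_ir_i$. Hence $g=\operatorname{diag}(b_i/b_i')\in G_{y,m}$ conjugates $y_{m+1}$ to $x_{m+1}$. Also $\operatorname{Ad}g\,(y)\in A\cdot y$ by Theorem 3.1.

Every $y\in M_c(n)$ has $y_1=x_1$, so induction on $m$ gives $x\in A\cdot y$. Thus $M_c(n)=A\cdot x$. Since $G_{x,m}\cong(\mathbb C^\times)^m$, Theorem 3.3 gives the isomorphism.

Finally, let $s(c)\in e+\mathfrak b$ be the cross-section of Proposition 3.4. On a small ball $U\subset\Omega(n)$, the eigenvalues of $s(c)_m$ and their spectral projections can be labeled holomorphically. They identify $G_{s(c),m}$ with $(\mathbb C^\times)^m$, holomorphically in $c$. The maps $\nu_{s(c)}$ then give a fiber preserving holomorphic bijection
$$U\times(\mathbb C^\times)^{d(n-1)}\to\Phi_n^{-1}(U).$$
Both sides are complex manifolds of dimension $n^2$, so this bijection is biholomorphic. QED
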